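# Unique continuation across the critical set, and unconditional uniqueness in the inverse Robin problem for the p‑Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the principal eigenvalue of the $p$-Laplacian and the flux on an arbitrarily small Dirichlet patch determine a bounded nonnegative Robin coefficient. This holds for every $1<p<\infty$ and in every dimension, with no hypothesis on the critical sets of the eigenfunctions. The main step is a unique continuation theorem: two solutions of $\Delta_pu=f(x,u)$, with $f$ locally Lipschitz and nonvanishing, that agree on a set of positive measure are identical.

## 1. Introduction

Throughout, $n\ge2$, $1<p<\infty$, and $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$.

Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz domain. Let $\Gamma_D,\gamma$ be disjoint, nonempty, relatively open subsets of $\partial\Omega$, and put $V=\{v\in W^{1,p}(\Omega):v=0\text{ on }\Gamma_D\}$. For $0\le h\in L^\infty(\gamma)$, the principal eigenvalue is

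$$\lambda(h)=\min\Big\{\int_\Omega|\nabla v|^p+\int_\gamma h|v|^p\,dS:\ v\in V,\ \|v\|_{L^p(\Omega)}=1\Big\}>0 .$$

A positive minimizer $u_h$ satisfies

$$\int_\Omega|\nabla u_h|^{p-2}\nabla u_h\cdot\nabla\psi+\int_\gamma h\,u_h^{p-1}\psi\,dS=\lambda(h)\int_\Omega u_h^{p-1}\psi\qquad(\psi\in V).\tag{1}$$

The inverse problem is to recover $h$ from $\lambda(h)$ and the flux $q_h=|\nabla u_h|^{p-2}\partial_{\mathbf n}u_h$, measured on a nonempty relatively open patch $\Gamma_{\rm m}\subset\Gamma_D$.

### Previous results

The linear case $p=2$ is due to Santacesaria and Yachimura [SY]. For $p\ne2$, the best result I know of is that of Bozorgnia and Eshkobilov [BE, Theorem 4.11]. They prove uniqueness for $p\ge2$, $\partial\Omega\in C^2$, and strictly positive $h_1,h_2\in C^1(\overline\gamma)$. When $p>2$ they need further hypotheses, stated in terms of $Z_i=\{\nabla u_{h_i}=0\}$:

- if $n=2$, the set $\Omega\setminus(Z_1\cap Z_2)$ is connected;
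- if $n\ge3$, the set $\Omega\setminus(Z_1\cup Z_2)$ is connected, and $\partial\Omega$ is $C^{2,\alpha}$ near the patch.

Connectivity is a hypothesis on the unknown eigenfunctions. It fails already for a constant coefficient on a spherical shell [BE, §4.7]. For $p<2$, [BE] obtains uniqueness only for ordered coefficients.

The obstacle is unique continuation through critical points. Away from them the linear theory applies; see for example [GM]. For the pure Dirichlet problem with a positive source and smooth connected boundary, Damascelli and Sciunzi [DS] showed that the critical set does not disconnect the domain, so there it need not be crossed. Mercuri [M1, M2] recently proved unique continuation for sources bounded by $C(|u|^{p-1}+|\nabla u|^{p-1})$. His results hold in the plane or under axial symmetry, and compare a solution with zero rather than with a second solution.

### New results

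**Theorem A.** *Let $n\ge2$ and $1<p<\infty$. Let $\Omega$ be a bounded connected Lipschitz domain, and let $\Gamma_{\rm m}$ be of class $C^{1,\alpha}$ for some $\alpha>0$. Let $0\le h_1,h_2\in L^\infty(\gamma)$. If $\lambda(h_1)=\lambda(h_2)$ and $q_{h_1}=c\,q_{h_2}$ on $\Gamma_{\rm m}$ for some constant $c>0$, then $h_1=h_2$ almost everywhere on $\gamma$.*

Theorem A removes the connectivity hypothesis and covers the whole range of $p$. It also lowers the regularity required of the boundary and of the coefficients. It rests on the following local result, in which the critical set may disconnect the domain.

**Theorem B.** *Let $\Omega\subset\mathbb R^n$ be open and connected, let $J$ be an open interval, and let $f:\Omega\times J\to\mathbb R$ be locally Lipschitz. Let $u_1,u_2\in C^1(\Omega;J)$ be weak solutions of $\Delta_pu=f(x,u)$. Assume that*

$$f(x,u_1(x))\ne0\quad\text{whenever }\nabla u_1(x)=0.\tag{2}$$

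*If $u_1=u_2$ on a set of positive Lebesgue measure, then $u_1\equiv u_2$ in $\Omega$.*

This applies, for example, to the torsion equation $-\Delta_pu=1$ and to positive solutions of $-\Delta_pu=u^r$. Condition (2) cannot be dropped: for $p>2$ and a suitable $c>0$, both $0$ and $c(x_n)_+^{p/(p-2)}$ solve $\Delta_pu=u$. Theorem B does not settle unique continuation for $p$-harmonic functions.

Uniqueness also gives a stability estimate that involves only the data and needs no structural hypothesis. No explicit rate is claimed. Write $p'=p/(p-1)$.

**Corollary C.** *In the geometric setting of [BE], let $1<p<\infty$. Let $\mathcal K\subset L^\infty(\gamma)$ be a compact set of nonnegative functions, such as the nonnegative part of a closed ball of $C^{0,\alpha}(\overline\gamma)$. There is a nondecreasing function $\omega_{\mathcal K}$ with $\omega_{\mathcal K}(0+)=0$ such that, for all $h_1,h_2\in\mathcal K$,*

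$$\|h_1-h_2\|_{L^\infty(\gamma)}\le\omega_{\mathcal K}\Big(|\lambda(h_1)-\lambda(h_2)|+\|q_{h_1}-q_{h_2}\|_{W^{-1/p',p'}(\Gamma_{\rm m})}\Big).$$

### Plan of the proof

If Theorem B failed, the interior of $\{u_1=u_2\}$ would have a boundary of positive $\mathcal H^{n-1}$ measure consisting of critical points. At $\mathcal H^{n-1}$-almost every critical point, blow-ups are one-dimensional (§4). Near such a point, a critical set that separates is a Lipschitz graph with small constant, and the solution has a one-dimensional profile at every scale (§5). The difference $u_1-u_2$ then solves a singular linear equation, for which we prove Cauchy uniqueness (§3).

Several ingredients adapt known ideas. Section 3 combines Carleman's method with a scaling argument in the style of Simon [Si]. Section 4 uses the differentiated equation near the critical set, as in [DS, LS]. Lemma 3 is modelled on the directional monotonicity argument for obstacle problems [PSU, Chapter 4].

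## 2. Notation and standard facts

Write $x=(x',x_n)$. Let $B_r'$ denote a ball in $\mathbb R^{n-1}$, and let $B_r^+=B_r\cap\{x_n>0\}$. Set

$$\sigma=\frac1{p-1}=p'-1,\qquad U(x)=\frac{|x_n|^{p'}}{p'},\qquad a(\xi)=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}.$$

Then $\Delta_pU=1$, and the eigenvalues of $a(\xi)$ are $1$ and $p-1$.

We use the linear elliptic theory of [GT] and the following facts.

**(F1)** If $\Delta_pu=g$ in $B_R$ and $|u|+|g|\le K$, then for $r<R$ we have $\|u\|_{C^{1,\alpha}(B_r)}\le C$. Here $\alpha>0$ and $C$ depend only on $n,p,K,r,R$ [DB, To].

**(F2)** If $u\ge0$ and $|\Delta_pu|\le2$ in $B_4$, then $\sup_{B_3}u\le C(n,p)(u(0)+1)$. This is Harnack's inequality [Se].

**(F3)** Let $A$ be a Lipschitz, symmetric, uniformly elliptic matrix field on a ball. Suppose $w\in C^2$ satisfies $|A:D^2w|\le C(|w|+|\nabla w|)$ and vanishes to infinite order at a point. Then $w\equiv0$ in the ball [Hö, Theorem 17.2.6].

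**(F4)** Let $\mu\geq 0$ be a Radon measure and let $F\in L^1_{\rm loc}$. For $\mathcal H^{n-1}$-almost every $x$,

$$\limsup_{r\to0}r^{1-n}\mu(B_r(x))<\infty,\qquad \lim_{r\to0}r^{1-n}\int_{B_r(x)}|F|=0 .$$

See [AFP, Theorem 2.56] and [EG, §2.4.3].

**(F5)** Let $\partial_*G$ be the set of points at which a measurable set $G$ has neither density $0$ nor density $1$. If $\Omega$ is open and connected, and both $\Omega\cap G$ and $\Omega\setminus G$ have positive measure, then $\mathcal H^{n-1}(\Omega\cap\partial_*G)>0$. Indeed, otherwise Federer's criterion and the Gauss–Green theorem [Fe, 4.5.11 and 4.5.6] give $D\mathbf 1_G=0$ in $\Omega$.

### The equation away from critical points

Let $u\in C^1$ solve $\Delta_pu=g$ with $g$ locally Lipschitz, and put $Z=\{\nabla u=0\}$. Off $Z$ the equation is locally uniformly elliptic. There $u\in C^{2,\alpha}_{\rm loc}\cap W^{3,q}_{\rm loc}$ for all finite $q$, and

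$$a(\nabla u):D^2u=g\,|\nabla u|^{2-p}.\tag{3}$$

Off $Z$, put

$$m=|\nabla u|,\qquad \nu=\nabla u/m,\qquad a=a(\nabla u),\qquad L\psi=\operatorname{div}(m^{p-2}a\nabla\psi).$$

Differentiating the equation gives $L\partial_lu=\partial_lg$. We also have $\nabla m=\sum_l\nu_l\nabla\partial_lu$, $\nabla\partial_lu=\nu_l\nabla m+m\nabla\nu_l$, and $\sum_l\nu_l\nabla\nu_l=0$. Hence

$$Lm=\nu\cdot\nabla g+m^{p-1}\sum_l a\nabla\nu_l\cdot\nabla\nu_l,\qquad |D^2u|^2=|\nabla m|^2+m^2|D\nu|^2.\tag{4}$$

Next let $\Delta_pu_i=g_i$ for $i=1,2$, and put $w=u_1-u_2$. Define $\mathcal E(\xi;X,g)=a(\xi):X-g|\xi|^{2-p}$. Wherever the segment $[\nabla u_1,\nabla u_2]$ avoids $0$, equation (3) gives

$$a(\nabla u_1):D^2w+\mathbf B\cdot\nabla w=(g_1-g_2)|\nabla u_1|^{2-p},\tag{5}$$

where

$$\mathbf B=\int_0^1\nabla_\xi\mathcal E(\nabla u_2+\theta\nabla w;D^2u_2,g_2)\,d\theta .$$

## 3. A singular Cauchy problem

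**Proposition 1.** *Let $\beta<1$, $s>1-\beta$, $\kappa>0$, and $A_0=\operatorname{diag}(1,\dots,1,\kappa)$. There is $\varepsilon_0=\varepsilon_0(n,\beta,s,\kappa)>0$ with the following property.*

*Let $r>0$, and let $\varphi:B_r'\to\mathbb R$ satisfy $\varphi(0)=0$ and $\operatorname{Lip}\varphi\le\varepsilon_0$. Put*

$$t=x_n-\varphi(x'),\qquad D=\{|x'|<r,\ 0<t<r\}.$$

*Let $A\in C^1(D)$ be symmetric and let $w\in C^2(D)$. Suppose that, with $\varepsilon=\varepsilon_0$,*

$$|A-A_0|+t|\nabla A|\le\varepsilon,\qquad \Big|A:D^2w+\frac{\kappa\beta}{t}\,\partial_nw\Big|\le\varepsilon\Big(\frac{|\nabla w|}{t}+\frac{|w|}{t^2}\Big).\tag{6}$$

*If $\sup_Dt^{-s}|w|<\infty$, then $w=0$ in $D\cap B_\rho$ for some $\rho>0$.*

**Proof.**

*Step 0: flattening.* Rescaling $x_n$ by $\sqrt\kappa$ reduces to the case $\kappa=1$. Take a mollifier $\eta$ supported in $B_1'$, and put

$$\widetilde\varphi(y)=\int\varphi(y'+y_nz)\eta(z)\,dz\qquad(y_n>0).$$

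This function is smooth, and

$$y_n^{-1}|\widetilde\varphi(y)-\varphi(y')|+|\nabla\widetilde\varphi|+y_n|D^2\widetilde\varphi|\le C\varepsilon_0 .$$

The map $x=(y',y_n+\widetilde\varphi(y))$ sends a small half-ball diffeomorphically onto a one-sided neighbourhood of $0$ in $D$. Its differential is $I+O(\varepsilon_0)$, its second derivatives are $O(\varepsilon_0/y_n)$, and $t/y_n=1+O(\varepsilon_0)$. It therefore preserves (6), with $\varepsilon=C\varepsilon_0$.

Condition (6) is also invariant under dilations. We may thus assume that $A_0=I$, that $t=x_n$, and that the hypotheses hold in $B_2^+$ with $\varepsilon$ as small as we wish.

By (6), $w$ solves a linear equation whose first- and zeroth-order coefficients are $O(t^{-1})$ and $O(t^{-2})$. Scale-invariant interior $W^{2,q}$ estimates therefore hold. In particular,

$$|\nabla w(x)|\le Ct^{-1}\sup_{B_{t/2}(x)}|w|\qquad(x\in B_1^+).\tag{7}$$

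*Step 1: a Liouville theorem.* Fix $N>s$. Suppose that

$$\Delta v+\beta t^{-1}\partial_tv=0,\qquad |v|\le C(t^s+t^N)\qquad\text{in }\{t>0\}.$$

We claim that $v=0$.

Let $\widetilde v$ be the convolution of $v$ in $x'$ with a Schwartz function whose Fourier transform has compact support. Then

$$\partial_t(t^\beta\partial_t\widetilde v)=-t^\beta\Delta_{x'}\widetilde v .$$

As $t\to0$, interior estimates give $\widetilde v=O(t^s)$ and $t^\beta\partial_t\widetilde v=O(t^{s+\beta-1})$, and both tend to zero. Put $y(t)=\|\widetilde v(\cdot,t)\|_\infty$. Bernstein's inequality gives $\|\Delta_{x'}\widetilde v(\cdot,t)\|_\infty\le Cy(t)$, so

$$y(t)\le C\int_0^tr^{-\beta}\int_0^r\rho^\beta y(\rho)\,d\rho\,dr .$$

On any interval $(0,T)$ we have $y\le C_Tt^s$. Iterating,

$$y(t)\le \frac{C_T\,C^j\,t^{s+2j}}{\prod_{i=1}^j(s+2i)(s+2i+\beta-1)}\longrightarrow0\qquad(j\to\infty).$$

Thus $\widetilde v=0$. Letting the Schwartz function run through an approximate identity gives $v=0$.

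*Step 2: vanishing to high order.* We claim that for each $N>s$ there is $\varepsilon_N=\varepsilon_N(n,\beta,s)>0$ such that $\varepsilon\le\varepsilon_N$ implies

$$|w|\le Ct^N\quad\text{in }B_{1/2}^+.\tag{8}$$

First, there are $R>2$ and $\varepsilon_N>0$ with this property:

> $(*)$ If $(A,v)$ satisfies (6) in $B_R^+$ with $\varepsilon\le\varepsilon_N$, and $|v|\le2^{N+1}(t^s+t^N)$ there, then $|v(e_n)|<1$.

Otherwise take counterexamples with $R\to\infty$ and $\varepsilon\to0$. By the interior estimates, a subsequence converges in $C^1_{\rm loc}$ and weakly in $W^{2,q}_{\rm loc}$. Its limit contradicts Step 1.

Now put $d(x)=1-|x|$. For $\delta>0$ let

$$M_\delta=\sup_{B_1^+}\frac{d^N|w|}{t^s(t+\delta)^{N-s}}<\infty .$$

Assume $M_\delta>0$, and choose $\bar x=(\bar x',\bar t)$ at which the quotient exceeds $M_\delta/2$. Suppose that $(R+1)\bar t\le d(\bar x)/2$. Then

$$v(y)=w\big((\bar x',0)+\bar ty\big)/w(\bar x)$$

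is defined in $B_R^+$ and satisfies $v(e_n)=1$. Moreover,

$$|v(y)|\le2^{N+1}y_n^s\Big(\frac{\bar ty_n+\delta}{\bar t+\delta}\Big)^{N-s}\le2^{N+1}(y_n^s+y_n^N).$$

This contradicts $(*)$. Hence $d(\bar x)<2(R+1)\bar t$, and so

$$M_\delta\le2(2R+2)^N\sup_{B_1^+}|w| .$$

Letting $\delta\to0$ proves (8).

*Step 3: a Carleman estimate.* Put

$$P=\operatorname{div}(A\nabla\,\cdot\,),\qquad \Theta=\sqrt t+|x'|^2,\qquad \Phi=-k\log t-\tau\Theta .$$

We claim that there are $\varepsilon_*\in(0,\frac1{16})$, $k_*\ge1$ and $c_*>0$, depending only on $n$, such that the following holds. Let $\mathcal O=\{t>0,\ \Theta<\varepsilon_*\}$. If $\varepsilon\le\varepsilon_*$, $k\ge k_*$, $\tau>0$ and $z\in C_c^2(\mathcal O)$, then

$$c_*k\int e^{2\Phi}\Big(\frac{|\nabla z|^2}{t^2}+\frac{z^2}{t^4}\Big)\le\int e^{2\Phi}|Pz|^2 .\tag{9}$$

Set

$$\ell=-\partial_t\Phi=\frac kt+\frac{\tau}{2\sqrt t},\qquad \omega=\partial_t^2\Phi=\frac k{t^2}+\frac{\tau}{4t^{3/2}} .$$

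In $\mathcal O$ we have

$$\frac{\ell}{2t}\le\omega\le\frac\ell t\le\frac{\ell^2}k,\qquad |\nabla\omega|\le\frac{2\omega\ell}k,\qquad \tau\le2\varepsilon_*\ell,\qquad \tau\le4\varepsilon_*\omega,\qquad \ell|\nabla A|\le2\varepsilon_*\omega .$$

Put $b=-A\nabla\Phi$ and $H=A\nabla\Phi\cdot\nabla\Phi$. With error constants depending only on $n$, it follows that

$$b=\ell\,(e_n+O(\varepsilon_*)),\qquad Db=-\omega\,(e_n\otimes e_n+O(\varepsilon_*)),$$

$$H=\ell^2(1+O(\varepsilon_*)),\qquad \nabla H=-2\ell\omega\,(e_n+O(\varepsilon_*)).$$

For $v=e^\Phi z$, direct computation gives

$$e^\Phi Pz=Sv+Tv+(\operatorname{div}b+2\omega)v,$$

where

$$Sv=Pv+Hv,\qquad Tv=2b\cdot\nabla v-2\omega v .$$

Integrating by parts, and summing over repeated indices,

$$\begin{aligned}\int Sv\,Tv={}&\int\Big[\partial_l(b_lA_{ij})\,\partial_iv\,\partial_jv-2A_{ij}(\partial_ib_l)\,\partial_jv\,\partial_lv+2\omega A\nabla v\cdot\nabla v\Big]\\&+2\int v\,A\nabla v\cdot\nabla\omega-\int\big(\operatorname{div}(Hb)+2\omega H\big)v^2 .\end{aligned}$$

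The three terms are estimated as follows.

- The bracket equals $\omega\big(|\nabla v|^2+2(\partial_tv)^2\big)+O(\varepsilon_*)\,\omega|\nabla v|^2$.
- The second integrand is at most $Ck^{-1}\omega\ell|v||\nabla v|$ in absolute value.
- In the last term, $-\operatorname{div}(Hb)-2\omega H=\omega\ell^2(1+O(\varepsilon_*))$.

Let $E=\int\omega(|\nabla v|^2+\ell^2v^2)$. For small $\varepsilon_*$ and large $k_*$ we obtain

$$\|Sv+Tv\|_2^2\ge4\int Sv\,Tv\ge2E .$$

On the other hand,

$$\|(\operatorname{div}b+2\omega)v\|_2^2\le C\int\omega^2v^2\le CE/k .$$

After enlarging $k_*$, this gives $\|e^\Phi Pz\|_2^2\ge E$. Finally, $e^{2\Phi}|\nabla z|^2\le C(|\nabla v|^2+\ell^2v^2)$, $\omega\ge k/t^2$, and $\ell\ge1/t$. This proves (9).

*Step 4: conclusion.* By (6),

$$|Pw|\le K(t^{-1}|\nabla w|+t^{-2}|w|),\qquad K=K(n,\beta).$$

Choose the constants in this order. First fix $k\ge k_*$ with $c_*k\ge8K^2$. Then fix $N>\max\{s,k+2\}$. Finally require $\varepsilon\le\min\{\varepsilon_*,\varepsilon_N\}$. By (7) and (8), $|w|+t|\nabla w|\le Ct^N$ in $\mathcal O$.

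Let $z=\chi(\Theta)w$, where $\chi$ is smooth, equals $1$ on $[0,\varepsilon_*/2]$, and vanishes on $[3\varepsilon_*/4,\infty)$. In $\mathcal O$,

$$|Pz|\le K(t^{-1}|\nabla z|+t^{-2}|z|)+Ct^{N-2}\,\mathbf 1_{\{\Theta\ge\varepsilon_*/2\}} .$$

Estimate (9) holds for this $z$. To see this, cut $z$ off at $t\sim\delta$. All resulting terms are $O(t^{N-2})$ uniformly in $\delta$, and $e^\Phi\le t^{-k}$, so dominated convergence applies as $\delta\to0$.

Absorbing the term containing $K$ into the left side of (9), we get

$$\int e^{2\Phi}t^{-4}z^2\le Ce^{-\tau\varepsilon_*},$$

with $C$ independent of $\tau$. On $\{\Theta<\varepsilon_*/4\}$ we have $z=w$ and $e^{2\Phi}\ge e^{-\tau\varepsilon_*/2}$. Letting $\tau\to\infty$ shows that $w=0$ there. ∎

## 4. Blow-ups at almost every critical point

**Proposition 2.** *Let $u\in C^1$ solve $\Delta_pu=g$ in an open set, with $g$ locally Lipschitz. For $\mathcal H^{n-1}$-almost every $x_0\in Z\cap\{g\ne0\}$, the following holds. Define $c_0$ by $|c_0|^{p-2}c_0=g(x_0)$. Every sequence $r\to0$ has a subsequence along which*

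$$u^{x_0,r}(x):=\frac{u(x_0+rx)-u(x_0)}{c_0\,r^{p'}}\longrightarrow\frac{|x\cdot e|^{p'}}{p'}\quad\text{in }C^1_{\rm loc}(\mathbb R^n),$$

*for some unit vector $e$.*

**Proof.** We may work in a ball on which $u$, $\nabla u$, $g$ and $\nabla g$ are bounded.

*Step 1: a measure.* Put $W=m^{p-1}$, and set $a=I$ on $Z$. Then $a$ is measurable and uniformly elliptic. By (4),

$$\operatorname{div}(a\nabla W)=(p-1)Lm\ge cW|D\nu|^2-C_0\qquad\text{off }Z .$$

Let $\chi_\delta$ be smooth and convex, with $\chi_\delta=0$ on $(-\infty,\delta]$ and $\chi_\delta'=1$ on $[2\delta,\infty)$. The function $W_\delta=\chi_\delta(W)$ vanishes near $Z$. Hence, in the whole ball,

$$\operatorname{div}(a\nabla W_\delta)\ge c\,\chi_\delta'(W)\,W|D\nu|^2-C_0 .$$

Caccioppoli's inequality bounds $W_\delta$ in $H^1_{\rm loc}$, and $W_\delta\to W$ uniformly. Thus $W\in H^1_{\rm loc}$. By Fatou's lemma, in the sense of distributions,

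$$\mu:=\operatorname{div}(a\nabla W)+C_0\ge cW|D\nu|^2\,\mathbf 1_{Z^c}.$$

So $\mu$ is a nonnegative Radon measure, and the right side is locally integrable. By (F4), $\mathcal H^{n-1}$-almost every $x_0$ satisfies

$$\mu(B_r(x_0))=O(r^{n-1}),\qquad \int_{B_r(x_0)\setminus Z}W|D\nu|^2=o(r^{n-1})\qquad(r\to0).\tag{10}$$

Fix such a point $x_0\in Z\cap\{g\ne0\}$.

*Step 2: linear growth of $W$.* We show that $S(r):=\sup_{B_r(x_0)}W$ is $O(r)$.

Suppose not. Fix a small $r_0$, and let $r_j$ maximize $S(r)/r$ on $[1/j,r_0]$. Then $S(r_j)/r_j\to\infty$ and $r_j\to0$. Also $S(5r_j)\le5S(r_j)$ for large $j$. Put

$$v_j(x)=\frac{u(x_0+r_jx)-u(x_0)}{r_jS(r_j)^\sigma},\qquad W_j=|\nabla v_j|^{p-1}=\frac{W(x_0+r_j\,\cdot)}{S(r_j)},\qquad a_j=a(x_0+r_j\,\cdot).$$

We have $W_j(0)=0$, $\sup_{B_1}W_j=1$, and $W_j\le5$ in $B_5$. Moreover $\Delta_pv_j\to0$ uniformly. By (F1), the $W_j$ are equicontinuous in $B_4$. By (10), the measure $\operatorname{div}(a_j\nabla W_j)$ has total variation in $B_3$ at most $Cr_j/S(r_j)$, which tends to zero.

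Let $\widetilde W_j$ solve $\operatorname{div}(a_j\nabla\widetilde W_j)=0$ in $B_3$ with $\widetilde W_j-W_j\in H_0^1(B_3)$. Then $0\le\widetilde W_j\le5$. Test the difference of the two equations with $W_j-\widetilde W_j$, approximated in $H_0^1$ by uniformly bounded test functions. This gives $W_j-\widetilde W_j\to0$ in $H_0^1(B_3)$.

By De Giorgi's theorem the $\widetilde W_j$ are locally equicontinuous, so $W_j-\widetilde W_j\to0$ uniformly on $\overline{B_1}$. Thus $\widetilde W_j(0)\to0$ and $\sup_{B_1}\widetilde W_j\to1$. This contradicts Moser's Harnack inequality.

*Step 3: classification.* By Step 2, $|\nabla u^{x_0,r}(x)|\le C|x|^\sigma$ on any fixed ball when $r$ is small. By (F1), a subsequence converges in $C^1_{\rm loc}$ to a function $v$ with

$$\Delta_pv=1\ \text{ in }\mathbb R^n,\qquad v(0)=0,\qquad \nabla v(0)=0 .$$

Let $W^r$ and $\nu^r$ be the quantities $W$ and $\nu$ for $u^{x_0,r}$. By scaling and (10), for each $R$,

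$$\int_{B_R\cap\{W^r>0\}}W^r|D\nu^r|^2\longrightarrow0 .$$

Hence $\nabla v/|\nabla v|$ is locally constant on $\{\nabla v\ne0\}$.

Let $D$ be a component of this set, and let $e$ be the direction of $\nabla v$ on $D$. Locally in $D$, the function $v$ depends only on $x\cdot e$, and the equation gives $\nabla(|\nabla v|^{p-1})=e$. Therefore

$$|\nabla v|^{p-1}=x\cdot e-c\quad\text{in }D$$

for a constant $c$. It follows that $D$ is open and relatively closed in the half-space $\{x\cdot e>c\}$, so it equals that half-space.

Since $\Delta_pv=1$, the set $\{\nabla v\ne0\}$ is dense. A dense union of pairwise disjoint open half-spaces consists of exactly two opposite half-spaces with a common boundary. This boundary contains $0$, because $\nabla v(0)=0$. Integrating gives $v=|x\cdot e|^{p'}/p'$. ∎

At the points given by Proposition 2, the set $Z$ has Lebesgue density zero. We therefore recover the known fact [Lo] that

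$$|Z\cap\{g\ne0\}|=0.\tag{11}$$

## 5. A flat critical set that separates is a graph

**Lemma 3.** *For $\delta\in(0,1)$ and $\Lambda\ge1$ there is $\varepsilon=\varepsilon(n,p,\delta,\Lambda)>0$ with the following property. Let $u\in C^1$ solve $\Delta_pu=g$ near $\overline{B_1(x_0)}$, where $g$ is Lipschitz and*

$$g\ge\tfrac12,\qquad |\nabla g|\le1,\qquad m\le\Lambda .$$

*Let $D\subset B_1(x_0)\setminus Z$ be open, with $x_0\in D$ and $\partial D\subset Z\cup\partial B_1(x_0)$. If $m-\partial_nu\le\varepsilon$ in $D$, then*

$$\partial_nu(x_0)\ge(1-\delta)\,m(x_0).$$

**Proof.** Let $b=(p+1)/2$ and $c_1=\frac\delta2\Lambda^{1-b}$. Fix an even integer $N\geq 2$ with $2/N<p-1$, and assume $\varepsilon\le\delta/2$. Put

$$\eta=|x-x_0|^N,\qquad \psi=(1-\delta)m+c_1m^b-\partial_nu-\eta .$$

On $\overline D$ we have both

$$\psi\le\varepsilon-\tfrac\delta2m-\eta\qquad\text{and}\qquad\psi\le2m-\eta .$$

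So $\psi\le0$ on $\partial D$. On $D\cap\{\psi>0\}$ we have $m<2\varepsilon/\delta\le1$ and $\eta<2m$, and therefore

$$|\nabla\eta|\le Cm^{1-1/N},\qquad |D^2\eta|\le Cm^{1-2/N}.$$

We estimate $L\psi$ on this set. Put $Y=m^{p-2}|D^2u|$. By (3) and $g\ge\frac12$, we have $Y\ge c(n,p)>0$. By (4), $Lm\ge-1$. Also $|L\partial_nu|\le1$. Since $b>1$, both identities in (4) together give

$$L(m^b)=b\,m^{b-1}Lm+b(b-1)m^{b+p-4}a\nabla m\cdot\nabla m\ge c\,m^{b-p}Y^2-b .$$

Moreover,

$$|L\eta|\le C\big(m^{p-2}|D^2\eta|+m^{p-3}|D^2u||\nabla\eta|\big)\le C\big(1+Ym^{-1/N}\big).$$

Combining these bounds and using $Y\ge c(n,p)$,

$$L\psi\ge Y^2\big(c\,m^{-(p-1)/2}-Cm^{-1/N}\big)\qquad\text{a.e. in }D\cap\{\psi>0\}.$$

The right side is positive if $\varepsilon$ is small, because $1/N<(p-1)/2$ and $m<2\varepsilon/\delta$.

Suppose $\psi$ had a positive maximum. It would be attained in $D$, where $L$ is locally uniformly elliptic. By the strong maximum principle, $\psi$ would be constant near the maximum point, contradicting $L\psi>0$. Hence $\psi(x_0)\le0$, which proves the lemma. ∎

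**Proposition 4.** *Let $\Delta_pu_j=g_j$ in $B_6$, with critical sets $Z_j$. Assume that*

$$\|g_j-1\|_{W^{1,\infty}(B_6)}\to0,\qquad u_j\to U\ \text{ in }C^1(\overline{B_6}).$$

*Assume also that $e_n$ and $-e_n$ lie in different components of $B_6\setminus Z_j$. Let $\mathcal C=B_1'\times(-1,1)$.*

*Then, for large $j$, the set $Z_j\cap\mathcal C$ is the graph of a function $\varphi_j$ on $B_1'$, and $\sup|\varphi_j|+\operatorname{Lip}\varphi_j\to0$. On this graph $u_j$ equals a constant $M_j$. With $t=x_n-\varphi_j(x')$,*

$$\begin{aligned}u_j-M_j&=t^{p'}\big(1/p'+o(1)\big),\\ \nabla u_j&=t^\sigma\big(e_n+o(1)\big),\\ D^2u_j&=t^{\sigma-1}\big(\sigma\,e_n\otimes e_n+o(1)\big).\end{aligned}\tag{12}$$

*Here $o(1)\to0$ as $j\to\infty$, uniformly for $|x'|<1$ and $0<t<\frac14$.*

**Proof.**

*Step 1: the gradient is almost vertical.* There are $\rho_j\to0$ with $Z_j\subset\{|x_n|<\rho_j\}$. The two caps $B_6\cap\{\pm x_n>\rho_j\}$ are connected and lie in different components of $B_6\setminus Z_j$. Thus each component $D$ misses at least one cap.

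If $D$ misses the lower cap, then $|\nabla u_j|-\partial_nu_j\le o(1)$ on $D$, by the $C^1$ convergence. If it misses the upper cap, then $|\nabla u_j|+\partial_nu_j\le o(1)$ on $D$. These bounds are uniform over all components.

For $x_0\in D\cap B_4$, apply Lemma 3, or its reflection, to $D\cap B_1(x_0)$. We obtain numbers $\delta_j\to0$ such that

$$|\nabla_{x'}u_j|\le\delta_j|\nabla u_j|\quad\text{in }B_4.\tag{13}$$

*Step 2: the vertical minimum is constant.* For $|x'|<2$ let

$$M_j(x')=\min_{|x_n|\le2}u_j(x',x_n).$$

This function is Lipschitz. For large $j$, every minimum point $(x',x_n)$ has $|x_n|<1$. At such a point $\partial_nu_j=0$, and hence $\nabla u_j=0$ by (13).

The function $u_j(\cdot,x_n)$ touches $M_j$ from above at $x'$. So $\nabla M_j=0$ at every point of differentiability, and $M_j$ is constant. Consequently $u_j\ge M_j$ on $B_2'\times(-2,2)$. The set

$$F_j=\{u_j=M_j\}\cap\mathcal C$$

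is contained in $Z_j$ and meets every vertical segment $\{x'\}\times(-1,1)$ of $\mathcal C$.

*Step 3: flatness at all scales.* For $z\in F_j$ and $0<r\le\frac14$, put

$$v_{j,z,r}(x)=r^{-p'}\big(u_j(z+rx)-M_j\big)\qquad(x\in B_4).$$

This function is nonnegative, vanishes at $0$, and has $p$-Laplacian $g_j(z+rx)$. By (F2) and (F1), these functions form a precompact family in $C^1(\overline{B_2})$.

Let $v$ be any limit as $j\to\infty$, with $z$ and $r$ depending arbitrarily on $j$. By (13), $v$ depends only on $x_n$. It satisfies $\Delta_pv=1$, $v(0)=0$ and $\nabla v(0)=0$, so $v=U$. Near $e_n$, Schauder estimates for (3) upgrade the convergence to $C^2$. Therefore

$$\sup_{z\in F_j,\ 0<r\le1/4}\Big(\|v_{j,z,r}-U\|_{C^1(\overline{B_2})}+|D^2(v_{j,z,r}-U)(e_n)|\Big)\longrightarrow0.\tag{14}$$

*Step 4: the graph.* Let $z\in F_j$ and $y\in Z_j$ be distinct, and put $r=|y-z|$. If $r\le\frac14$, then $(y-z)/r$ is a critical point of $v_{j,z,r}$, and (14) gives

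$$|y_n-z_n|\le o(1)\,|y-z| .$$

If $r>\frac14$, the same bound follows from $|y_n-z_n|\le2\rho_j$.

Each vertical segment of $\mathcal C$ thus contains exactly one point of $Z_j$, and that point lies in $F_j$. The same bound gives $\operatorname{Lip}\varphi_j\to0$. Evaluating (14) at $e_n$, with $z=(x',\varphi_j(x'))$ and $r=t$, gives (12). ∎

## 6. Proof of Theorem B

Put $w=u_1-u_2$, $g_i=f(\cdot,u_i)$ and $Z_i=\{\nabla u_i=0\}$. The functions $g_i$ are locally Lipschitz, and locally $|g_1-g_2|\le C|w|$. Let $G$ be the interior of $\{w=0\}$.

*Step 1: noncritical points.* Near any point where $\nabla u_1=\nabla u_2\ne0$, equation (5) gives

$$|a(\nabla u_1):D^2w|\le C(|w|+|\nabla w|),\tag{15}$$

with $C^1$ leading coefficients.

By (2) and (11), $|Z_1|=0$. So $\{w=0\}$ has a density point $x_1\notin Z_1$. At this point $w=0$ and $\nabla w=0$, so (15) holds nearby. As in [dFG], $w$ vanishes to infinite order at $x_1$. Indeed, each point of $B_r(x_1)$ is within $o(r)$ of a zero of $w$, and the interior gradient estimate gives

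$$\sup_{B_r(x_1)}|w|\le o(r)\sup_{B_{2r}(x_1)}|\nabla w|\le o(1)\sup_{B_{4r}(x_1)}|w| .$$

By (F3), $G\ne\emptyset$.

On $\Omega\cap\partial G$ we have $u_1=u_2$ and $\nabla u_1=\nabla u_2$. If the common gradient were nonzero at such a point, then (15) and (F3) would place that point in $G$. Hence

$$\Omega\cap\partial G\subset Z_1\cap Z_2.\tag{16}$$

By (2), $g_1=g_2\ne0$ on $\Omega\cap\partial G$.

*Step 2: choice of a point and of scales.* Suppose that $w\not\equiv0$. Then both $G$ and $\Omega\setminus G$ have positive measure. By (F5), there is $x_0\in\Omega\cap\partial_*G\subset\partial G$ at which Proposition 2 applies to both $u_1$ and $u_2$.

The ratio $|G\cap B_r(x_0)|/|B_r|$ is continuous in $r$, and tends neither to $0$ nor to $1$ as $r\to0$. Its limit points form an interval, which must therefore meet $(0,1)$. Choose $r_j\to0$ such that the sets $G_j=(G-x_0)/r_j$ satisfy

$$|G_j\cap B_6|/|B_6|\longrightarrow\theta\in(0,1).\tag{17}$$

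Put $u_{i,j}=u_i^{x_0,r_j}$. The constant $c_0$ is the same for $i=1,2$, so $u_{1,j}=u_{2,j}$ on $G_j$. After passing to a subsequence and rotating,

$$u_{1,j}\to U,\qquad u_{2,j}\to|x\cdot e|^{p'}/p'\qquad\text{in }C^1(\overline{B_6}).$$

By (16), $\partial G_j\cap B_6\subset\{|x_n|<\rho_j\}$ for some $\rho_j\to0$. Each cap $B_6\cap\{\pm x_n>\rho_j\}$ therefore lies either in $G_j$ or outside $\overline{G_j}$. By (17), exactly one cap lies in $G_j$ when $j$ is large. After passing to a further subsequence and reflecting, it is the lower cap.

The two limits then agree on the lower half-ball. Hence $e=\pm e_n$, and $u_{2,j}\to U$ as well.

*Step 3: the common critical graph.* By (16), the critical set of each $u_{i,j}$ separates $e_n$ from $-e_n$ in $B_6$. Also

$$g_{i,j}:=\Delta_pu_{i,j}=g_i(x_0+r_j\,\cdot)/g_1(x_0)\longrightarrow1\quad\text{in }W^{1,\infty}(B_6).$$

So Proposition 4 applies to both sequences.

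Every vertical segment of $\mathcal C$ joins the two caps, so it meets $\partial G_j$. By (16), the two critical graphs therefore coincide and equal $\partial G_j\cap\mathcal C$. The two constants $M_j$ also coincide. The part of $\mathcal C$ above the graph is connected, misses $\partial G_j$, and meets the upper cap. Hence it is disjoint from $G_j$.

*Step 4: crossing the graph.* We verify the hypotheses of Proposition 1 for $w_j=u_{1,j}-u_{2,j}$ on $\{|x'|<\frac14,\ 0<t<\frac14\}$, after a vertical translation. By (12), $|w_j|\le Ct^{p'}$.

Let $A=a(\nabla u_{1,j})$. By (12),

$$A=\operatorname{diag}(1,\dots,1,p-1)+o(1).$$

Since $D\nu=m^{-1}(I-\nu\otimes\nu)D^2u$, (12) also gives $t|\nabla A|=o(1)$.

By (12), the segment joining the two gradients avoids $0$, so (5) applies. Because $\sigma(2-p)=\sigma-1$,

$$\nabla_\xi\mathcal E(t^\sigma\xi;\,t^{\sigma-1}X,\,g)=t^{-1}\nabla_\xi\mathcal E(\xi;X,g).$$

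Moreover,

$$\mathcal E(\xi;\sigma e_n\otimes e_n,1)=\sigma\Big(1+(p-2)\frac{\xi_n^2}{|\xi|^2}\Big)-|\xi|^{2-p},$$

and the gradient of this function at $\xi=e_n$ is $(p-2)e_n$. Thus the drift in (5) satisfies

$$t\,\mathbf B=(p-2)e_n+o(1).$$

The right side of (5) is bounded by

$$Cr_j^{p'}t^{\sigma-1}|w_j|\le o(1)\,t^{-2}|w_j| .$$

For large $j$, Proposition 1 therefore applies with

$$\kappa=p-1,\qquad \beta=\frac{p-2}{p-1}<1,\qquad s=p'>\sigma=1-\beta .$$

So $w_j$ vanishes on a nonempty open subset of $\mathcal C$ above the graph. That subset lies in $G_j$, contradicting Step 3. Hence $w\equiv0$. ∎

## 7. The inverse problem

**Proof of Theorem A.** Put $\lambda=\lambda(h_1)=\lambda(h_2)$, $u_1=u_{h_1}$, $u_2=c^{1/(p-1)}u_{h_2}$, and $w=u_1-u_2$. By homogeneity, each $u_i$ satisfies (1) with coefficient $h_i$. Their fluxes agree on $\Gamma_{\rm m}$.

*Step 1: equality near the patch.* Both functions are $C^{1,\alpha}$ locally up to $\Gamma_{\rm m}$, after decreasing $\alpha$ [Li]. We may assume $\alpha<\min\{1,p-1\}$. Since both vanish on $\Gamma_{\rm m}$, equality of the fluxes gives $\nabla u_1=\nabla u_2$ there.

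Some point of $\Gamma_{\rm m}$ admits an interior tangent ball: take a boundary point nearest to an interior point that is sufficiently close to a given point of $\Gamma_{\rm m}$. There $\nabla u_1\ne0$, by the Hopf lemma [Va].

Choose coordinates with this point as origin, so that locally $\Omega=\{x_n>\varphi(x')\}$ with $\nabla\varphi(0)=0$. Then $\nabla u_1(0)=\nabla u_2(0)$ is a positive multiple of $e_n$. Put $t=x_n-\varphi(x')$. Near $0$,

$$C^{-1}t\le u_i\le Ct,\qquad |w|\le Ct^{1+\alpha},\qquad |D^2u_i|\le Ct^{\alpha-1}.$$

For the last bound, note that the coefficients and right side of (3) are $C^\alpha$ up to the boundary near $0$. Apply the interior Schauder estimate on $B_{t/4}(x)$ to $u_i$ minus its first-order Taylor polynomial at $x$.

Now use (5) with $g_i=-\lambda u_i^{p-1}$ and $A=a(\nabla u_1)$. We obtain

$$|A-\operatorname{diag}(1,\dots,1,p-1)|\le C|x|^\alpha,\qquad t|\nabla A|+t|\mathbf B|\le Ct^\alpha,\qquad |g_1-g_2|\le Ct^{p}\,\frac{|w|}{t^2}.$$

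For small $r$, Proposition 1 applies with $\kappa=p-1$, $\beta=0$ and $s=1+\alpha$. Thus $w=0$ on a nonempty open subset of $\Omega$.

*Step 2: equality in $\Omega$.* The function $f(u)=-\lambda u^{p-1}$ is locally Lipschitz and nowhere zero on $(0,\infty)$. Theorem B gives $u_1=u_2=:u$ in $\Omega$.

Subtract the two identities (1), using smooth test functions whose supports meet $\partial\Omega$ only in $\gamma$. This gives

$$(h_1-h_2)\,u^{p-1}=0\quad\text{a.e. on }\gamma.\tag{18}$$

*Step 3: the trace of $u$ is positive a.e. on $\gamma$.* Fix a point of $\gamma$. Let $\eta\ge0$ be a smooth cutoff that equals $1$ near this point and whose support meets $\partial\Omega$ only in $\gamma$. Put $v_\delta=\log(u+\delta)$. Testing (1) with $\eta^p(u+\delta)^{1-p}$ gives

$$(p-1)\int_\Omega\eta^p|\nabla v_\delta|^p\le p\int_\Omega\eta^{p-1}|\nabla v_\delta|^{p-1}|\nabla\eta|+\int_\gamma h_1\eta^p\,dS .$$

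Let $\Omega'$ be the Lipschitz domain obtained by intersecting $\Omega$ with a small coordinate cylinder about the chosen point. By Young's inequality, $\nabla v_\delta$ is bounded in $L^p(\Omega')$, uniformly for $\delta\in(0,1)$.

On a ball compactly contained in $\Omega'$, the functions $v_\delta$ are uniformly bounded. The Poincaré and trace inequalities therefore bound $v_\delta$ in $L^p(\partial\Omega')$. Letting $\delta\to0$ shows that $u>0$ a.e. on $\gamma\cap\partial\Omega'$.

So $u>0$ a.e. on $\gamma$, and (18) gives $h_1=h_2$ a.e. ∎

**Proof of Corollary C.** By [BE, Theorem 4.3], if $0\le h_j\to h$ in $L^\infty(\gamma)$, then $\lambda(h_j)\to\lambda(h)$ and $u_{h_j}\to u_h$ in $W^{1,p}(\Omega)$. This holds for every $1<p<\infty$.

Consequently the fields $|\nabla u_{h_j}|^{p-2}\nabla u_{h_j}$ and their divergences converge in $L^{p'}(\Omega)$. Their normal traces then converge in $W^{-1/p',p'}(\Gamma_{\rm m})$. Thus $h\mapsto(\lambda(h),q_h|_{\Gamma_{\rm m}})$ is continuous on the compact set $\mathcal K$. It is injective by Theorem A, so its inverse is uniformly continuous on its image. ∎
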